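\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oG}{\overline{\G}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
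\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Filtrations that cannot be made Brownian]{Weakly Brownian filtrations that no change of measure, time or information makes Brownian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a stationary Brownian motion running along the orbits of an ergodic flow of positive entropy. Its filtration has the predictable representation property with respect to one Brownian motion and carries no spider martingale. We prove that it cannot be made Brownian by any combination of an equivalent change of measure, a change of time and an enlargement that preserves semimartingales. The enlarged filtration may contain any number of Brownian or L\'evy factors, and any initial information satisfying Jacod's density hypothesis. It follows that weakly Brownian filtrations without spider martingales fall into continuum many classes up to changes of measure and time. As an application, we obtain a complete market with bounded volatility which has no realization on Wiener space.
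\end{abstract}

\maketitle

\section{Introduction}

A filtration is \emph{Brownian} if it is generated by a Brownian motion. It is \emph{weakly Brownian} if it starts from the trivial $\sigma$-field and all its local martingales are stochastic integrals of one Brownian motion. Yor \cite{Yor79} asked whether every weakly Brownian filtration is Brownian. The answer is negative, and three counterexamples have become classical. Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} obtained one from the Wiener filtration by an equivalent change of measure. \'Emery and Schachermayer \cite{ES99a} obtained another by a change of time. The third is the filtration of Walsh's Brownian motion. It carries a martingale which branches into three rays, called a spider martingale, and a theorem of Tsirelson forbids this in a Brownian filtration \cite{Tsi97,BEKSY}.

The first two counterexamples become Brownian again when the change is undone. The third does not: by \cite{BEKSY}, the obstruction can be expressed through the splitting of the $\sigma$-fields at honest times, and this involves only the null sets and the order of time. One is thus led to the following form of Yor's problem. \emph{If a weakly Brownian filtration carries no spider martingale, is it Brownian after a suitable change of measure and of time?} One can be more generous and also allow additional information, provided that semimartingales remain semimartingales. This is the hypothesis $(H')$ of the theory of enlargement of filtrations. We have not seen the question stated in print, and we know of no earlier answer. In this paper we answer it in the negative, with all three operations allowed at once. The counterexample can be taken to be the stationary solution of a stochastic differential equation with smooth coefficients on a compact three-dimensional manifold.

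The closest earlier results come from Vershik's theory of standard filtrations in discrete negative time \cite{Ver95,ES01}. The split-word process \cite{Ver95,Smo98} and random walk in random scenery \cite{HH98} generate non-standard filtrations. \'Emery \cite{Eme05} used Vershik's theory to study filtrations that are Brownian after every positive time, and characterized the Brownian ones among them by a self-coupling property. These results concern one probability measure and one clock, and the only enlargements they admit are immersions, under which martingales remain martingales. They do not decide our question. Indeed, the filtrations of \cite{DFST} and \cite{ES99a} also fail the coupling tests for being Brownian, and yet they are cured by a change of measure or of time.

Our example is a continuous-time version of random walk in random scenery. Suppose that it lives in a time change of a Brownian filtration. Resampling the underlying noise on a short initial interval gives two copies which see independent sceneries in the remote past and the same scenery later on. We show that this is impossible. Two difficulties are new. First, the copies run on different random clocks, so that they cannot be compared step by step. Second, the larger filtration may know some of the future steps of the walk. We deal with the first by conditioning, at each scale, at the moment when the \emph{slower} copy reaches that scale, and by using only the randomness of that copy. We deal with the second by showing that a drift of finite variation can steer the walk on only a small fraction of the scales.

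Several ingredients are borrowed. The use of two jointly immersed copies is due to Tsirelson \cite{Tsi97}, and the variant with an independent initial segment to \'Emery and Schachermayer \cite{ES01,Eme05}. The recursive count of matching sceneries follows the pattern of Vershik \cite{Ver95}, Kalikow \cite{Kal82} and Heicklen and Hoffman \cite{HH98}. Initial information is handled through the conditional densities of Jacod \cite{Jac85}.

Section \ref{sec:results} describes the model, states the results and gives two examples. Section \ref{sec:market} draws the consequences for complete markets, with and without inside information. The proofs of the results of Section \ref{sec:results} occupy Section \ref{sec:proofs}.

\section{Setting and main results}\label{sec:results}

\subsection{Notation and preliminaries}

Filtrations indexed by $\R_+$ satisfy the usual conditions. An isomorphism of filtrations is an isomorphism of the measure algebras which matches the $\sigma$-fields at each time. We use \cite{RY99,Pro04} as references for stochastic calculus and \cite{CFS82} for ergodic theory.

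A \emph{time change} of $\GG=(\G_u)_{u\geq0}$ is a filtration $\HH=(\cH_t)_{t\geq0}$ of the form $\cH_t=\G_{\tau_t}$, where $(\tau_t)_{t\geq0}$ is a nondecreasing right-continuous family of finite $\GG$-stopping times with $\tau_0=0$. Two filtrations are \emph{similar} if the first is isomorphic to a time change of the second, taken under an equivalent probability measure, and the paths of $\tau$ are homeomorphisms of $\R_+$. Inverting $\tau$ shows that this relation is symmetric. A subfiltration of $\HH$ satisfies $(H')$ if all its semimartingales are $\HH$-semimartingales.

\begin{defn}
A filtration $\GG$ is \emph{additive} if there is an adapted c\`adl\`ag process $\beta$ with values in $\R^{\N}$ and $\beta_0=0$ such that, for every $u\geq0$, the process $\beta_{u+\cdot}-\beta_u$ is independent of $\G_u$, and $\G_u=\G_0\vee\sigma(\beta_v:v\leq u)$.
\end{defn}

No condition is imposed on $\G_0$. Brownian and L\'evy filtrations of finite or countably infinite dimension are additive.

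A \emph{spider martingale} is a triple $Y=(Y^1,Y^2,Y^3)$ of nonnegative continuous adapted processes such that $Y_0=0$, $Y$ is not identically zero and, for $k\neq l$, $Y^kY^l=0$ and $Y^k-Y^l$ is a local martingale. We shall use Tsirelson's theorem in the form given in \cite{BEKSY}: a Brownian filtration carries no spider martingale.

\subsection{Setting}\label{sec:setting}

Let $\mu$ be a probability measure on a standard Borel space $E$. Let $(\phi_u)_{u\in\R}$ be a jointly measurable flow on $E$ which preserves $\mu$. The following assumption is in force throughout.

\begin{ass}\label{ass:flow}
The flow is ergodic, and the Kolmogorov--Sinai entropy of $\phi_1$ belongs to $(0,\infty]$.
\end{ass}

Under a probability measure $\PP$, let $B=(B_s)_{s\in\R}$ be a two-sided Brownian motion with $B_0=0$, and let $Z_0$ be an independent random variable with law $\mu$. Then
\[
Z_s:=\phi_{B_s}(Z_0),\qquad s\in\R,
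\]
is a stationary Markov process. Since $\mu$ is invariant, each $Z_s$ has law $\mu$ and is independent of $B$. We move $Z$ to the half-line by a deterministic clock. Set
\[
\lambda_n:=2^{n^2},\qquad c_n:=n^{-2/3}\quad(n\geq1),\qquad t_n:=\sum_{k>n}c_k^2\quad(n\geq0).
\]
Let $a(t):=\lambda_n/c_n$ for $t\in(t_n,t_{n-1}]$ and $a(t):=1$ for $t>t_0$. The function $s(t):=\int_{t_0}^ta(r)^2\ud r$ is an increasing homeomorphism from $(0,\infty)$ onto $\R$. Define
\[
X^\circ_t:=Z_{s(t)},\qquad W^\circ_t:=\int_0^t\frac{\ud B_{s(r)}}{a(r)},
\]
and let $\FF=(\F_t)_{t\geq0}$ be the filtration generated by $(X^\circ,W^\circ)$. The process $W^\circ$ is an $\FF$-Brownian motion, and $(X^\circ,W^\circ)$ satisfies
\begin{equation}\label{eq:flow}
X_t=\phi_{\int_r^ta\,\ud W}(X_r),\qquad 0<r<t.
\end{equation}
The integral in \eqref{eq:flow} is a finite sum, so it makes sense for every continuous $W$. The pair $(X^\circ_t,W^\circ|_{[0,t]})$ has law $\sP_t:=\mu\otimes\mathbb W_t$, where $\mathbb W_t$ is Wiener measure on $[0,t]$. Any other deterministic homeomorphism in place of $s$ would give a similar filtration.

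\begin{prop}\label{prop:model}
The filtration $\FF$ is weakly Brownian, with representing Brownian motion $W^\circ$. For $0<r<t$, it holds that $\F_t=\F_r\vee\sigma(W^\circ_v-W^\circ_r:r\leq v\leq t)$. Moreover, $\FF$ carries no spider martingale.
\end{prop}

\subsection{Local copies and the density hypothesis}

We now say what it means for the model to appear inside another filtration. We only ask that it appear for a short random time, and only up to absolute continuity.

\begin{defn}\label{def:copy}
Let $\HH$ be a filtration on a probability space $(\Omega,\QQ)$. A \emph{local copy} in $\HH$ consists of an adapted $E$-valued process $(X_t)_{t>0}$, a continuous adapted process $W$ with $W_0=0$ and a stopping time $\zeta$, such that for all $0<r<t$:
\begin{itemize}
\item[(i)] relation \eqref{eq:flow} holds a.s.\ on $\{\zeta>t\}$;
\item[(ii)] $\QQ\bigl((X_t,W|_{[0,t]})\in\cdot\,,\ \zeta>t\,\big|\,\cH_0\bigr)\ll\sP_t$ a.s.
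\end{itemize}
\end{defn}

Suppose that $\zeta=\infty$. If $\cH_0$ is trivial, (ii) says that the law of $(X,W)$ is locally absolutely continuous with respect to that of $(X^\circ,W^\circ)$. If the two laws coincide and $\cH_0=\sigma(L)$, then (ii) is the density hypothesis of \cite{Jac85} for $L$. The densities are allowed to vanish.

\subsection{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\HH$ be a time change of an additive filtration on $(\Omega,\QQ)$, and let $(X,W,\zeta)$ be a local copy in $\HH$. If $W$ is an $\HH$-semimartingale, then $\zeta=0$ a.s.
\end{thm}

Together with Proposition \ref{prop:model}, the next corollary answers the question of the introduction.

\begin{cor}\label{cor:main}
Let $\HH$ be a time change of an additive filtration on $(\Omega,\QQ)$, with $\cH_0$ trivial. Let $\QQ'\sim\QQ$ and $\PP'\ll\PP$. Then no subfiltration of $(\HH,\QQ')$ satisfying $(H')$ is isomorphic to $(\FF,\PP')$. In particular, $\FF$ is not similar to a Brownian filtration.
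\end{cor}

Because Theorem \ref{thm:main} is local and allows initial information, it detects the times at which a copy of the model starts. This gives an invariant of similarity and shows that no countable list of models can replace the Brownian one.

\begin{thm}\label{thm:classes}
There are continuum many pairwise non-similar weakly Brownian filtrations which carry no spider martingale.
\end{thm}

\begin{rem}\label{rem:lacunary}
The semimartingale assumption cannot be removed from Theorem \ref{thm:main}. Since $\F_0$ is trivial, Vershik's lacunary isomorphism theorem (see \cite{ES01}) gives times $r_0>r_1>\dots\downarrow0$ with the following property: on some probability space there are independent uniform variables $U_0,U_1,\dots$ and a copy of the model on $(0,r_0]$ whose past at time $r_k$ is $\sigma(U_l:l\geq k)$-measurable, for every $k$. Take $U_k$ to be a function of the increment of a Brownian motion over $[r_{k+2},r_{k+1}]$. This produces a local copy with $\zeta=r_0$ in a Brownian filtration.
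\end{rem}

\subsection{Two examples}

\subsubsection{A smooth equation on a compact manifold}
Let $E$ be the unit tangent bundle of a compact connected hyperbolic surface, $\mu$ its normalized Liouville measure and $V$ the geodesic vector field. The geodesic flow is ergodic and has entropy one. The process $Z$ is a stationary solution of
\[
\ud Z_s=V(Z_s)\circ\ud B_s,\qquad s\in\R,
\]
and Corollary \ref{cor:main} applies to its filtration. By contrast, stationary Brownian motion on the circle has a Brownian filtration up to a deterministic change of time \cite{ES99b}, and so does stationary Riemannian Brownian motion on a compact connected manifold \cite{Arn99}. The circle corresponds to the rotation flow. Hence positive entropy cannot be dropped from Assumption \ref{ass:flow}.

\subsubsection{Brownian motion in a Brownian scenery}
Let $E$ be the space of continuous functions on $\R$ vanishing at zero, $\mu$ the two-sided Wiener measure and $\phi_u(x)=x(u+\cdot)-x(u)$. This flow is ergodic and has infinite entropy. Here $Z_s$ is a Brownian scenery as seen from an independent Brownian particle.

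\section{Complete markets without a Brownian realization}\label{sec:market}

Models of asset prices are usually built from Brownian or L\'evy factors, possibly run on a trading clock, and their qualitative properties depend only on the class of equivalent measures. We show that some complete markets lie outside this scheme.

Fix $0<\sigma_-<\sigma_+$ and a Borel injection $\iota:E\to[\sigma_-,\sigma_+]$. Consider the discounted price
\[
\ud S_t=\sigma_tS_t\,\ud W^\circ_t,\qquad S_0=1,\qquad\sigma_t:=\iota(X^\circ_t).
\]
The interval $[\sigma_-,\sigma_+]$ may be arbitrarily short.

\begin{prop}\label{prop:market}
The natural filtration of $S$ is $\FF$, and $S$ has the predictable representation property in it. If $\HH$ is a time change of an additive filtration, there is no continuous $\HH$-semimartingale $\widetilde S$ whose $\cH_0$-conditional law on $[0,1]$ is a.s.\ absolutely continuous with respect to the law of $S$ on $[0,1]$.
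\end{prop}
\begin{proof}
The left derivative of the pathwise quadratic variation of $\log S$ provides a predictable functional $\hat\sigma$ on path space, with values in $[\sigma_-,\sigma_+]$, such that $\hat\sigma(S)=\sigma$ holds $\ud t\otimes\ud\PP$-a.e. Hence $W^\circ=\int(\hat\sigma(S)S)^{-1}\ud S$ is adapted to $S$. For almost every $r$ we have $X^\circ_r=\iota^{-1}(\hat\sigma_r(S))$ a.s. By \eqref{eq:flow}, for every $t>0$ there is then a measurable map $x_t$ with $X^\circ_t=x_t(S|_{[0,t]})$ a.s. The first assertion now follows from Proposition \ref{prop:model}.

Suppose that $\widetilde S$ exists. It is strictly positive on $[0,1]$, so
\[
W_t:=\int_0^{t\wedge1}\frac{\ud\widetilde S_r}{\hat\sigma_r(\widetilde S)\widetilde S_r}
\]
is a continuous $\HH$-semimartingale. Stochastic integrals of locally bounded integrands are unchanged when one passes to the natural filtration or to an absolutely continuous measure. Therefore, on $[0,1]$, $W$ is the same function of $\widetilde S$ as $W^\circ$ is of $S$. Put $X_t:=x_{t\wedge1}(\widetilde S|_{[0,t\wedge1]})$. Then $(X,W,1)$ is a local copy, which contradicts Theorem \ref{thm:main}.
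\end{proof}

Inside information does not alter the picture. Let $L$ be a random variable with values in a standard Borel space, defined on the probability space of the model or on an extension of it. Let $\FF^L$ be the initial enlargement of $\FF$ by $L$.

\begin{cor}\label{cor:insider}
Suppose that $\PP(L\in\cdot\,|\F_t)\ll\PP(L\in\cdot)$ a.s.\ for every $t$. Then some $\FF^L$-Brownian motion has the predictable representation property in $\FF^L$. However, there is no $\QQ\sim\PP$ under which $\FF^L$ is a time change of an additive filtration.
\end{cor}
\begin{proof}
By \cite{Jac85}, $W^\circ$ is an $\FF^L$-semimartingale. We use two results of Fontana \cite{Fon18}, both valid under the stated hypothesis. The first is that $(\F_t\vee\sigma(L))_{t\geq0}$ is right-continuous, so that $\F^L_0=\sigma(L)$ up to null sets. The second is that, if the conditional densities of $L$ do not jump to zero, the $\FF^L$-local martingale part of a representing $\FF$-local martingale has the representation property in $\FF^L$. Here the densities are $\FF$-martingales and hence continuous. This proves the first assertion.

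Under any $\QQ\sim\PP$, the joint law of $L$ and $(X^\circ_t,W^\circ|_{[0,t]})$ is absolutely continuous with respect to the product of the law of $L$ and $\sP_t$. Thus $(X^\circ,W^\circ,\infty)$ is a local copy in $(\FF^L,\QQ)$, and $W^\circ$ is a semimartingale there. Theorem \ref{thm:main} gives the second assertion.
\end{proof}

\section{Proofs and auxiliary results}\label{sec:proofs}

We begin with Proposition \ref{prop:model}. Let $\FF'$ be a weakly Brownian filtration with representing Brownian motion $W'$. Call a compact interval $[r,r']$ \emph{regular} if $\F'_t=\F'_r\vee\sigma(W'_v-W'_r:r\leq v\leq t)$ for all $t\in[r,r']$.

\begin{lem}\label{lem:spider}
If every compact interval disjoint from some countable closed set is regular, then $\FF'$ carries no spider martingale.
\end{lem}
\begin{proof}
Suppose that $Y$ is a spider martingale. Apply Tanaka's formula to $Y^1=(Y^1-Y^2)^+$. It gives a continuous nondecreasing process $\Lambda$, null at zero, such that $Y^1-\Lambda$ is a local martingale. This process increases only on $\{Y=0\}$: it does not increase where $Y^1\neq Y^2$, and $Y^1$ vanishes identically on the open set $\{Y^3>0\}$.

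Let $[r,r']$ be regular and let $T$ be the first zero of $Y$ in $[r,\infty)$. Conditionally on $\F'_T$, on the event $\{T<r'\}$, the process $Y_{(T+\cdot)\wedge r'}$ starts at zero and is adapted to the Brownian motion $W'_{T+\cdot}-W'_T$. By Tsirelson's theorem it vanishes. Thus $\Lambda$ is constant on $[r,r']$. It follows that $\ud\Lambda$ is carried by a countable set, and so $\Lambda=0$. Then $Y^1$ is a nonnegative local martingale starting at zero, whence $Y^1=0$. The same holds for $Y^2$ and $Y^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\F^0_t:=\sigma(X^\circ_v,W^\circ_v:0<v\leq t)$, completed. By \eqref{eq:flow}, $\F^0_t$ is generated by $\F^0_r$ and the increments of $W^\circ$ on $[r,t]$, which are independent of $\F^0_r$. By It\^o's representation theorem, for $U\in L^2(\F_\infty)$ the variable $U-\EE[U|\F^0_r]$ is a stochastic integral of $W^\circ$ over $(r,\infty)$.

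We claim that $\EE[U|\F^0_r]\to\EE[U]$ in $L^2$ as $r\downarrow0$. It is enough to take $U=g(X^\circ_t)U_1$, where $t>0$, $g$ is bounded and $U_1$ is a bounded function of $W^\circ_{t+\cdot}-W^\circ_t$, since these variables are total. For $r<t$,
\[
\EE[U|\F^0_r]=\EE[U_1]\,(P_{s(t)-s(r)}g)(X^\circ_r),\qquad P_ug(x):=\EE[g(\phi_{B_u}x)].
\]
Let $\rho$ be the spectral measure of $g-\mu(g)$ for the flow. By ergodicity $\rho(\{0\})=0$. Hence $\|P_ug-\mu(g)\|_{L^2(\mu)}^2=\int e^{-uy^2}\rho(\ud y)\to0$ as $u\to\infty$, and the claim follows.

Consequently $U-\EE[U]$ is a stochastic integral of $W^\circ$. So $\F_0$ is trivial, all martingales are continuous and $\F_t=\F^0_t$ for $t>0$. The last assertion follows from Lemma \ref{lem:spider}, applied with the set $\{0\}$.
\end{proof}

\subsection{An outline of the proof of Theorem \ref{thm:main}}

Positive entropy lets us read a scenery of independent bits along each orbit of the flow. We group the intervals $(t_n,t_{n-1}]$ into blocks. For $j\geq1$, put
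\[
b_j:=2^j,\qquad u_j:=t_{b_j},\qquad \ell_j:=2^{b_j^2+b_j},
\]
and, for $j\geq2$, let $I_j:=\{n\in\N:b_{j-1}<n\leq b_j\}$. The set $I_j$ has $b_{j-1}$ elements, and $\ell_j\leq\ell_{j-1}^4$. Note that time increases as $j$ decreases.

At time $u_j$ we record the word of radius $\ell_j$ seen around the current position. The word recorded at time $u_{j-1}$ is a subword of it, selected by the displacement of the walk during $(u_j,u_{j-1}]$. If $W$ is a semimartingale, this displacement is very unlikely to hit any small target known at time $u_j$ (Section \ref{sec:displacement}).

We then define sets $\cC_j$ of \emph{close} pairs of words (Section \ref{sec:words}). Independent words are almost never close. If two words are not close, the subwords of one which are close to a typical subword of the other occupy at most $31$ small targets. Hence two copies of the model have little chance of ever becoming close. On the other hand, in an additive filtration there are two copies which start independently and later see the same word (Section \ref{sec:copies}). This is the desired contradiction.

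\subsection{Two copies of an additive filtration}\label{sec:copies}

Let $\GG$ be additive on $(\Omega,\QQ)$, with generating process $\beta$, and let $\delta>0$. On a product extension, with probability measure $\oQ$, take a copy $\tilde\beta$ of $\beta$ independent of $\G_\infty$, and set
\[
\beta'_u:=\tilde\beta_{u\wedge\delta}+\beta_{u\vee\delta}-\beta_\delta.
\]
Like $\beta$, the process $\beta'$ is independent of $\G_0$, and the two have the same law. Every $\G_\infty$-measurable random variable can be written a.s.\ as $U(\omega)=F(\omega,\beta(\omega))$, where $F$ is measurable for the product of $\G_0$ and the $\sigma$-field of path space. Its \emph{copy} is $U':=F(\cdot,\beta')$, which is well defined up to a null set. The copy $D'$ of an event $D\in\G_\infty$ is defined through indicators. Let $(\oG_u)_{u\geq0}$ be the usual augmentation of $\G_0\vee\sigma(\beta_v,\beta'_v:v\leq u)$.

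\begin{lem}\label{lem:copies}
Let $T$ be a finite $\GG$-stopping time.
\begin{itemize}
\item[(a)] Exchanging all variables with their copies does not change joint laws.
\item[(b)] $T$ and $T'$ are $(\oG_u)$-stopping times. If $D\in\G_T$, then $D\in\oG_T$ and $D'\in\oG_{T'}$.
\item[(c)] $\oQ(D|\oG_T)=\QQ(D|\G_T)$ for every $D\in\G_\infty$.
\item[(d)] $\oQ(D_1\cap D_2'|\G_0)=\QQ(D_1|\G_0)\,\QQ(D_2|\G_0)$ for all $D_1,D_2\in\G_\delta$.
\item[(e)] If $U$ takes finitely many values, then $\oQ(U\neq U')\to0$ as $\delta\downarrow0$.
\end{itemize}
\end{lem}
\begin{proof}
The pair $(\beta,\beta')$ is made of two identically distributed initial segments and a common continuation. These three pieces and $\G_0$ are independent. This gives (a) and (d). Events of $\G_u$ and their copies belong to $\oG_u$, which gives (b).

The increments of $\beta$ after time $u$ are independent of $\G_0\vee\sigma(\beta_v,\beta'_v:v\leq u)$. By right-continuity of the paths, they are independent of $\oG_u$. Hence (c) holds for $T=u$ when $D$ is the intersection of an event of $\G_u$ with an event depending on these increments. A monotone class argument and optional stopping give the general case.

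Finally, the $\sigma$-fields $\G_0\vee\sigma(\beta_u-\beta_\delta:u\geq\delta)$ increase to $\G_\infty$ as $\delta\downarrow0$. Variables measurable with respect to such a $\sigma$-field are equal to their copies. This gives (e).
\end{proof}

\subsection{The displacement over a block}\label{sec:displacement}

In this subsection $\HH$ is an arbitrary filtration, $(X,W,\zeta)$ is a local copy with $\zeta>0$ a.s., and $W$ is an $\HH$-semimartingale. Let $W=N+A$ be its decomposition into a continuous local martingale and a continuous process of finite variation. Let $\alpha_n$ be the total variation of $A$ on $[t_n,t_{n-1}]$, and put $\xi_n:=(W_{t_{n-1}}-W_{t_n})/c_n$. The displacement over the $j$-th block is
\[
\Delta_j:=\int_{u_j}^{u_{j-1}}a\,\ud W=\sum_{n\in I_j}\lambda_n\xi_n.
\]
Let $G_j$ be the event on which the following three conditions hold:
\begin{itemize}
\item $\zeta>u_{j-1}$;
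\item $|\xi_n|\leq n$ for all $n\in I_j$;
\item $\alpha_n\leq c_n/100$ for at least half of the $n\in I_j$.
\end{itemize}

\begin{lem}\label{lem:spread}
Almost surely, $G_j$ occurs for all large $j$. For every $j\geq5$ and $z\in\R$,
\begin{equation}\label{eq:spread}
\QQ\bigl(G_j\cap\{|\Delta_j-z|\leq6\ell_{j-1}\}\,\big|\,\cH_{u_j}\bigr)\leq2^{-b_{j-1}}.
\end{equation}
\end{lem}
\begin{proof}
The first condition in $G_j$ holds eventually because $\zeta>0$. Under Wiener measure the $\xi_n$ are standard normal. So the second condition holds eventually, by the Borel--Cantelli lemma and Definition \ref{def:copy}(ii). If the third condition fails, then
\[
\sum_{n\in I_j}\alpha_n\geq\frac{b_{j-1}}2\cdot\frac{c_{b_j}}{100}=\frac{b_j^{1/3}}{400}.
\]
Since $\sum_n\alpha_n<\infty$, this happens for only finitely many $j$.

We turn to \eqref{eq:spread}. By Definition \ref{def:copy}(ii), the quadratic variation of $W$ at time $t$ equals $t$ on $\{\zeta>t\}$. So $N^\zeta$ is a Brownian motion stopped at $\zeta$, in a product extension of $\HH$. For $n\in I_j$, define
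\begin{gather*}
z_n:=\frac1{\lambda_n}\Bigl(z-\sum_{k\in I_j,\,k>n}\lambda_k\xi_k\Bigr),\\
O_n:=\Bigl\{\zeta>t_{n-1},\ \Bigl|\frac{N_{t_{n-1}}-N_{t_n}}{c_n}-z_n\Bigr|\leq\frac1{50}\Bigr\}.
\end{gather*}
Then $z_n$ is $\cH_{t_n}$-measurable and $O_n\in\cH_{t_{n-1}}$. The standard normal density is bounded by one, so $\QQ(O_n|\cH_{t_n})\leq1/16$.

On the event in \eqref{eq:spread}, for every $n\in I_j$,
\[
|\xi_n-z_n|\leq\frac{6\ell_{j-1}+\sum_{k<n}k\lambda_k}{\lambda_n}\leq3\cdot2^{-b_{j-1}}+2n^24^{-n}\leq\frac1{100},
\]
because $n>b_{j-1}\geq16$. If in addition $\alpha_n\leq c_n/100$, then $O_n$ occurs. Hence at least $b_{j-1}/2$ of the events $O_n$, $n\in I_j$, occur. For a given set of $b_{j-1}/2$ indices, successive conditioning bounds the $\cH_{u_j}$-conditional probability that all the corresponding events occur by $16^{-b_{j-1}/2}$. There are at most $2^{b_{j-1}}$ such sets, and \eqref{eq:spread} follows.
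\end{proof}

\subsection{Close pairs of words}\label{sec:words}

For an ergodic flow, $\phi_h$ is ergodic for all but countably many $h$, and by Abramov's formula its entropy is $|h|$ times that of $\phi_1$ (see \cite{CFS82}). Fix $h\in[1,2]$ such that $\phi_h$ is ergodic. Sinai's theorem \cite{Sin64} states that an ergodic automorphism of positive entropy has every Bernoulli shift of smaller entropy as a factor. Hence there are $p\in(0,1/2]$ and a measurable $f:E\to\{0,1\}$ such that, under $\mu$, the variables $f\circ\phi_{hk}$, $k\in\Z$, are independent and equal to $1$ with probability $p$.

Let $\cW_j$ be the set of binary words indexed by $\{-\ell_j,\dots,\ell_j\}$. We equip it with the Bernoulli$(p)$ product measure $\pi_j$ and the normalized Hamming distance $d$. The map
\[
\sw_j(x):=\bigl(f(\phi_{hk}x)\bigr)_{|k|\leq\ell_j}
\]
sends $\mu$ to $\pi_j$. For $v\in\cW_j$ and an integer $k$ with $|k|\leq\ell_j-\ell_{j-1}$, let $v[k]\in\cW_{j-1}$ be the subword of $v$ centered at $k$. There are at most $2\ell_j$ such centers.

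\begin{lem}\label{lem:words}
Let $i\geq5$ satisfy $\exp(-p^2\ell_i)\leq\ell_i^{-32}$. There are symmetric sets $\cC_j\subseteq\cW_j\times\cW_j$ and sets $\cP_j\subseteq\cW_j$, for $j\geq i$, with the following properties.
\begin{itemize}
\item[(a)] $\cC_i=\{(v,w):d(v,w)\leq p/2\}$.
\item[(b)] $(\pi_j\otimes\pi_j)(\cC_j)\leq\ell_j^{-32}$ and $\pi_j(\cP_j)\leq\ell_j^{-16}$.
\item[(c)] If $j>i$ and $(v,w)\notin\cC_j$, then the set
\[
\cM(v,w):=\bigl\{k:\ (v[k],w[l])\in\cC_{j-1}\text{ for some }l\text{ with }w[l]\notin\cP_{j-1}\bigr\}
\]
is covered by at most $31$ intervals of radius $2\ell_{j-1}$.
\end{itemize}
\end{lem}
\begin{proof}
Define $\cC_i$ by (a). Two independent letters differ with probability $2p(1-p)\geq p$. Hoeffding's inequality therefore gives $(\pi_i\otimes\pi_i)(\cC_i)\leq\exp(-p^2\ell_i)\leq\ell_i^{-32}$. Once $\cC_j$ is defined and satisfies its bound, put
\[
\cP_j:=\bigl\{w:\ \pi_j(\{v:(v,w)\in\cC_j\})>\ell_j^{-16}\bigr\}.
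\]
Markov's inequality gives $\pi_j(\cP_j)\leq\ell_j^{-16}$.

For $j>i$, let $\cC_j$ consist of the pairs $(v,w)$ such that $\cM(v,w)$ or $\cM(w,v)$ contains $32$ integers at mutual distances greater than $2\ell_{j-1}$. This set is symmetric. Property (c) follows by taking a maximal subset of $\cM(v,w)$ with this separation.

It remains to bound the measure of $\cC_j$. Fix $w$. Consider the words $y\in\cW_{j-1}$ such that $(y,w[l])\in\cC_{j-1}$ for some $l$ with $w[l]\notin\cP_{j-1}$. They form a set of measure at most $2\ell_j\ell_{j-1}^{-16}\leq2\ell_j^{-3}$. Subwords of $v$ whose centers are more than $2\ell_{j-1}$ apart are disjoint, and hence independent under $\pi_j$. Summing over the choices of $32$ centers, integrating over $w$ and exchanging the roles of $v$ and $w$, we obtain
\[
(\pi_j\otimes\pi_j)(\cC_j)\leq2\,(2\ell_j)^{32}(2\ell_j^{-3})^{32}=2\,(4/\ell_j)^{32}\,\ell_j^{-32}\leq\ell_j^{-32}.\qedhere
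\]
\end{proof}

\subsection{Proofs of the results stated in Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\cH_t=\G_{\tau_t}$ with $\GG$ additive, and suppose that $\QQ(\zeta>0)>0$. The event $\{\zeta>0\}$ belongs to $\cH_0=\G_0$, and conditioning on it preserves all the hypotheses. We may thus assume that $\zeta>0$ a.s. Put $\eps:=1/20$.

\smallskip
\emph{Step 1: a bounded conditional density.}
Choose $t^*>0$ with $\QQ(\zeta>t^*)\geq1-\eps/2$, and put $Y:=(X_{t^*},W|_{[0,t^*]})$ and $\sP:=\sP_{t^*}$. By Definition \ref{def:copy}(ii), the law of $(\omega,Y(\omega))$ on $\{\zeta>t^*\}$ has a finite density $q$ with respect to $\QQ|_{\G_0}\otimes\sP$. Choose $K$ so large that
\[
\Gamma:=\{\zeta>t^*,\ q(\cdot,Y)\leq K\}
\]
satisfies $\QQ(\Gamma)\geq1-\eps$. Then, for every measurable set $D$,
\begin{equation}\label{eq:dom}
\QQ(\Gamma\cap\{Y\in D\}\,|\,\G_0)\leq K\,\sP(D).
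\end{equation}

\smallskip
\emph{Step 2: choice of the parameters.}
A measurable flow is strongly continuous on $L^2(\mu)$. So there is an integer $m\geq1$ such that
\begin{equation}\label{eq:mesh}
\sup_{0\leq u\leq h/m}\mu(f\circ\phi_u\neq f)\leq\frac{p\,\eps}{4K}.
\end{equation}
Next, choose $i$ so large that Lemma \ref{lem:words} applies, $u_i<t^*$, $\QQ(\bigcap_{j>i}G_j)\geq1-\eps$ and
\begin{equation}\label{eq:choice}
Km\sum_{j\geq i}\ell_j^{-16}\leq\eps,\qquad
m^2\Bigl(4K^2\ell_i^{-32}+62\sum_{j>i}2^{-b_{j-1}}\Bigr)\leq\eps.
\end{equation}
This is possible by Lemma \ref{lem:spread}. Let $U:=\sw_i(X_{u_i})$. By Lemma \ref{lem:copies}(e), we can fix $\delta>0$ such that $\oQ(U\neq U')\leq\eps$. Finally, since $\tau_t\downarrow0$ as $t\downarrow0$, we can choose $J>i$ such that $\QQ(\tau_{u_J}>\delta)\leq\eps$.

\smallskip
\emph{Step 3: the recorded words.}
The displacements are not multiples of $h$, so we follow $m$ lattices at once. Let $\Theta:=\{0,1/m,\dots,(m-1)/m\}$. For $\theta\in\Theta$ and $i\leq j\leq J$, put
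\[
k^\theta_j:=\Bigl\lfloor\frac1h\int_{u_J}^{u_j}a\,\ud W-\theta\Bigr\rfloor,\qquad
v^\theta_j:=\sw_j\bigl(\phi_{h(\theta+k^\theta_j)}X_{u_J}\bigr).
\]
The word $v^\theta_j$ is $\cH_{u_j}$-measurable. For $j>i$, the integer $\kappa^\theta_j:=k^\theta_{j-1}-k^\theta_j$ satisfies
\begin{equation}\label{eq:round}
|\kappa^\theta_j-\Delta_j/h|\leq1.
\end{equation}
On $G_j$ we have $|\kappa^\theta_j|\leq b_j^2\lambda_{b_j}+1\leq\ell_j-\ell_{j-1}$, and therefore
\begin{equation}\label{eq:subword}
v^\theta_{j-1}=v^\theta_j[\kappa^\theta_j]\qquad\text{on }G_j.
\end{equation}

On $\Gamma$, relation \eqref{eq:flow} expresses $v^\theta_j$ and $U$ as functions of $Y$. Each has the form $\sw_j(\phi_cX_{t^*})$, with $j=i$ for $U$, where $c$ depends only on $W|_{[0,t^*]}$. Under $\sP$ the two components of $Y$ are independent and the first has law $\mu$. So these functions have law $\pi_j$ under $\sP$, and \eqref{eq:dom} gives
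\begin{equation}\label{eq:marginal}
\QQ(\Gamma\cap\{v^\theta_j=v\}\,|\,\G_0)\leq K\pi_j(v),\qquad v\in\cW_j.
\end{equation}
There is a $\theta^*\in\Theta$, depending only on $W$, such that
\[
0\leq\int_{u_J}^{u_i}a\,\ud W-h\bigl(\theta^*+k_i^{\theta^*}\bigr)<\frac hm.
\]
By the same independence and \eqref{eq:mesh}, the $\sP$-expectation of $d(v_i^{\theta^*},U)$ is at most $p\eps/(4K)$. Markov's inequality and \eqref{eq:dom} then yield
\begin{equation}\label{eq:phase}
\QQ\Bigl(\Gamma\cap\bigl\{\min_{\theta\in\Theta}d(v^\theta_i,U)>p/4\bigr\}\Bigr)\leq\eps.
\end{equation}

In Steps 4 and 5 we fix $\theta,\vartheta\in\Theta$ and write $v_j:=v^\theta_j$ and $w_j:=(v^\vartheta_j)'$.

\smallskip
\emph{Step 4: the two copies are not close at the start.}
Let
\[
\Gamma_\delta:=\bigl\{\tau_{u_J}\leq\delta,\ \QQ(\Gamma|\G_\delta)\geq1/2\bigr\}.
\]
By Markov's inequality, $\QQ(\Gamma_\delta)\geq1-3\eps$. For $v\in\cW_J$, the event $\Gamma_\delta\cap\{v^\theta_J=v\}$ belongs to $\G_\delta$. Hence, by \eqref{eq:marginal},
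\[
\QQ(\Gamma_\delta\cap\{v^\theta_J=v\}\,|\,\G_0)\leq2\,\QQ(\Gamma\cap\{v^\theta_J=v\}\,|\,\G_0)\leq2K\pi_J(v).
\]
The same holds for $\vartheta$. Lemmas \ref{lem:copies}(d) and \ref{lem:words}(b) now give
\begin{equation}\label{eq:start}
\oQ\bigl(\Gamma_\delta\cap\Gamma_\delta'\cap\{(v_J,w_J)\in\cC_J\}\bigr)\leq4K^2\ell_J^{-32}\leq4K^2\ell_i^{-32}.
\end{equation}

\smallskip
\emph{Step 5: they do not become close.}
For $i<j\leq J$, let $F_j$ be the event on which $G_j$ and $G'_j$ occur and
\[
(v_j,w_j)\notin\cC_j,\qquad(v_{j-1},w_{j-1})\in\cC_{j-1},\qquad v_{j-1},w_{j-1}\notin\cP_{j-1}.
\]
We claim that
\begin{equation}\label{eq:step}
\oQ(F_j)\leq62\cdot2^{-b_{j-1}}.
\end{equation}
Let $T:=\tau_{u_j}$. For $(v,w)\notin\cC_j$, put
\[
D_{v,w}:=\{T'\leq T,\ v_j=v,\ w_j=w\}.
\]
By Lemma \ref{lem:copies}(b), $D_{v,w}\in\oG_T$. In words, when the first copy is the slower one, both words are known at the moment it begins the $j$-th block.

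On $F_j\cap D_{v,w}$, relation \eqref{eq:subword} and its copy show that $\kappa^\theta_j\in\cM(v,w)$. By Lemma \ref{lem:words}(c), $\kappa^\theta_j$ is then within $2\ell_{j-1}$ of one of at most $31$ numbers $k$, which depend only on $(v,w)$. For that $k$, \eqref{eq:round} gives
\[
|\Delta_j-hk|\leq h(2\ell_{j-1}+1)\leq6\ell_{j-1}.
\]
The event $G_j\cap\{|\Delta_j-hk|\leq6\ell_{j-1}\}$ belongs to $\G_\infty$. By Lemma \ref{lem:copies}(c), its conditional probability given $\oG_T$ equals its conditional probability given $\G_T=\cH_{u_j}$. By Lemma \ref{lem:spread}, this is at most $2^{-b_{j-1}}$. Thus
\[
\oQ(F_j\cap D_{v,w})\leq31\cdot2^{-b_{j-1}}\,\oQ(D_{v,w}).
\]
Summing over $(v,w)$, we get $\oQ(F_j\cap\{T'\leq T\})\leq31\cdot2^{-b_{j-1}}$. This bound holds for every pair $(\theta,\vartheta)$. Apply it to $(\vartheta,\theta)$, and use Lemma \ref{lem:copies}(a) and the symmetry of $\cC_j$ and $\cC_{j-1}$. This gives the same bound for $F_j\cap\{T\leq T'\}$ and proves \eqref{eq:step}.

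\smallskip
\emph{Step 6: conclusion.}
Let $\Omega_0$ be the part of $\Gamma\cap\Gamma_\delta\cap\bigcap_{j>i}G_j$ on which
\[
\min_{\theta\in\Theta}d(v^\theta_i,U)\leq p/4\qquad\text{and}\qquad v^\theta_j\notin\cP_j\ \text{ for all }\theta\in\Theta,\ i\leq j\leq J.
\]
Within $\Gamma$, the first requirement fails with probability at most $\eps$, by \eqref{eq:phase}. So does the second, by \eqref{eq:marginal}, Lemma \ref{lem:words}(b) and \eqref{eq:choice}. Hence $\QQ(\Omega_0)\geq1-7\eps$, and the event
\[
\Omega_1:=\Omega_0\cap\Omega_0'\cap\{U=U'\}
\]
has probability at least $1-15\eps=1/4$.

On $\Omega_1$, the triangle inequality provides $\theta,\vartheta\in\Theta$ for which $d(v_i,w_i)\leq p/2$, that is, $(v_i,w_i)\in\cC_i$. For this pair, either $(v_J,w_J)\in\cC_J$, or $F_j$ occurs for some $j$ with $i<j\leq J$. Sum \eqref{eq:start} and \eqref{eq:step} over $j$ and over the $m^2$ pairs $(\theta,\vartheta)$. By \eqref{eq:choice}, we obtain $\oQ(\Omega_1)\leq\eps=1/20$, a contradiction.
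\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that such a subfiltration exists, and let $(X,W)$ be the image of $(X^\circ,W^\circ)$ under the isomorphism. Since $\PP'\ll\PP$, the process $W^\circ$ is an $(\FF,\PP')$-semimartingale. By $(H')$, $W$ is an $\HH$-semimartingale under $\QQ'$, and hence under $\QQ$. Under $\QQ$, relation \eqref{eq:flow} holds and the law of $(X_t,W|_{[0,t]})$ is absolutely continuous with respect to $\sP_t$. Thus $(X,W,\infty)$ is a local copy, which contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Let $C\subset\R_+$ be a countable compact set containing $0$. We call the components $(g,g')$ of $\R_+\setminus C$ its gaps, including the unbounded one. To each gap attach an independent copy $(X^g,W^g)$ of $(X^\circ,W^\circ)$. Let $\FF^C$ be the filtration generated at time $t$ by all $(X^g_r,W^g_r)$ with $0<r\leq(t\wedge g')-g$. As $C$ is Lebesgue null,
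\[
W^C_t:=\sum_gW^g_{((t\wedge g')-g)^+}
\]
is an $\FF^C$-Brownian motion.

By Proposition \ref{prop:model}, a bounded variable which depends only on the piece attached to $(g,g')$ is a constant plus a stochastic integral of $W^C$ over that gap. By integration by parts, a finite product of such variables, for distinct gaps, is a constant plus a stochastic integral of $W^C$. These products are total in $L^2(\F^C_\infty)$. So $\FF^C$ is weakly Brownian, and its generating filtration is right-continuous once completed. Every compact interval disjoint from $C$ is regular. By Lemma \ref{lem:spider}, $\FF^C$ carries no spider martingale.

We show that if $\FF^C$ and $\FF^D$ are similar, then $C$ and $D$ are order isomorphic. We may assume that both filtrations live on one space, under equivalent measures $\PP^C$ and $\PP^D$, and that $\F^C_t=\F^D_{\tau_t}$. Let $(g,g')$ be a gap of $C$ and put $T:=\tau_g$. We claim that $T\in D$ a.s.

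If not, there is a compact interval $[r,r']$ disjoint from $D$ such that the event $\{r\leq T<r'\}\in\F^D_T$ has positive probability. Let $\QQ$ be $\PP^D$ conditioned on this event. Under $\QQ$, the filtration $\GG$ generated by $\F^D_T$ and $W^D_{T+\cdot}-W^D_T$ is additive. Since $[r,r']$ is regular, $\GG$ coincides with $(\F^D_{T+u})_{u\geq0}$ up to the $\G_0$-measurable time $r'-T$. The times $(\tau_{g+t}\wedge r')-T$ therefore define a time change $\HH$ of $\GG$, namely
\[
\cH_t=\F^D_{\tau_{g+t}\wedge r'}=\F^C_{g+(t\wedge\zeta_0)},\qquad\zeta_0:=\tau^{-1}(r')-g>0.
\]
Let $\zeta:=\zeta_0\wedge(g'-g)$, and let $(X,W)$ be the pair $(X^g,W^g)$ stopped at $\zeta$. This pair is $\HH$-adapted. Under $\PP^C$, the process $W^g$ is a Brownian motion for $(\F^C_{g+t})$ up to time $g'-g$, and $(X^g,W^g)$ is independent of $\F^C_g$. Since $\QQ\ll\PP^C$, it follows that $W$ is an $(\HH,\QQ)$-semimartingale and that Definition \ref{def:copy}(ii) holds. So $(X,W,\zeta)$ is a local copy with $\zeta>0$. This contradicts Theorem \ref{thm:main} and proves the claim.

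Every point of $C$ is the left endpoint of a gap or a limit of such endpoints. As $\tau$ is continuous and $D$ is closed, $\tau(C)\subseteq D$ a.s. By symmetry, $\tau(C)=D$ a.s., and so $C$ and $D$ are order isomorphic.

Finally, let $x_k:=1-2^{-k}$ for $k\geq1$. For a set $\Sigma$ of positive integers, put
\[
C_\Sigma:=\{0,1\}\cup\{x_k:k\geq1\}\cup\{x_k-4^{-n}:n>k\geq1\}\cup\{x_k+4^{-n}:n>k,\ k\in\Sigma\}.
\]
This set is countable and compact. Its nonzero points without an immediate predecessor are $x_1<x_2<\dots$ and $1$. An order isomorphism between two such sets must therefore fix each $x_k$. Since $x_k$ has an immediate successor in $C_\Sigma$ exactly when $k\notin\Sigma$, different sets $\Sigma$ give non-similar filtrations.
\end{proof}

\end{document}
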